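\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of local rigidity]
{A short proof of local rigidity\\ for Anosov automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an irreducible Anosov automorphism of $\T^d$ with at most two
eigenvalues of each modulus. Gogolev, Kalinin, and Sadovskaya proved that a
$C^1$-small perturbation of $L$ with the same periodic data is
$C^{1+\text{H\"older}}$ conjugate to $L$. We give an elementary proof which
finds the derivative of the conjugacy by rescaling its increments.
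It uses no invariant foliations of the perturbation, no conformal
structures, and no ergodic theory.
\end{abstract}

\maketitle


\section{Introduction}

A matrix $L\in GL(d,\Z)$ without eigenvalues on the unit circle defines an
{\em Anosov automorphism} of the torus $\T^d=\R^d/\Z^d$. Such an automorphism
is structurally stable: for each diffeomorphism $f$ that is $C^1$ close to $L$
there is a homeomorphism $h$ close to the identity with
\begin{equation}\label{conj}
 h\circ L=f\circ h .
\end{equation}
The conjugacy $h$ is H\"older continuous, but periodic orbits usually prevent
it from being smooth. If $h$ is a $C^1$ diffeomorphism, then by the chain rule
$f$ has {\em the same periodic data} as $L$, that is, the matrices $D_pf^n$ and
$L^n$ are conjugate for all $p$ and $n$ with $f^np=p$. The local rigidity
problem asks whether this is the only obstruction.

On $\T^2$ the answer is positive by the work of de la Llave, Marco, and
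Moriy\'on, while in higher dimensions there are counterexamples; see \cite{L}.
In these examples $L$ is not {\em irreducible}, which means that its
characteristic polynomial factors over $\Q$. For irreducible $L$ with real
eigenvalues of distinct moduli, local rigidity was obtained by Gogolev and
Guysinsky \cite{GG} on $\T^3$ and by Gogolev \cite{G} in any dimension.
Our purpose is to give a short proof of the following more general result of
Gogolev, Kalinin, and Sadovskaya.

\begin{theorem}[{\cite[Theorem 1.1]{GKS}}]\label{main}
Suppose that $L$ is an irreducible Anosov automorphism of $\T^d$ with at most
two eigenvalues of each modulus, and let $0<\alpha\le1$. If a $C^{1+\alpha}$
diffeomorphism $f$ is sufficiently $C^1$ close to $L$ and has the same periodic
data, then the conjugacy $h$ is a $C^{1+\text{H\"older}}$ diffeomorphism.
\end{theorem}

The required closeness depends only on $L$ and $\alpha$. The smooth
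perturbations considered in \cite{GKS} are covered by $\alpha=1$.

The proof in \cite{GKS} works with weak, strong, and intermediate invariant
foliations of $f$. A double induction shows that they correspond under $h$ to
the linear ones. Smoothness of $h$ along their leaves is derived from the
conformality criterion of \cite{KS10}, the Liv\v{s}ic theorem, and continuity
of measurable transfer maps for non-commutative cocycles. Journ\'e's lemma then
gives smoothness on the torus. The theorem has since been made global by DeWitt
and Gogolev \cite{DG} and extended to weakly irreducible automorphisms by
Kalinin and Sadovskaya \cite{KS26}. Wang \cite{W} removed the assumption on the
moduli by combining invariant flags of cocycles with an analysis of
distributions. These works prove more than Theorem \ref{main}, and they retain
the foliation scheme of \cite{GKS}.

We need none of these tools. The only results we quote are structural stability
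and persistence of the invariant splitting, with their usual H\"older
estimates. The main idea is that the increments $h(x+v)-h(x)$, rescaled along
backward orbits, converge to an additive cocycle over a group of translations
of the torus. An elementary argument shows that this cocycle is a linear function of
$v$ alone. This one fact gives both the derivative of $h$ in a slow direction
and the estimate needed to pass to the faster ones. All derivatives are taken
along straight lines, so calculus takes the place of Journ\'e's lemma.
The conformality criterion is replaced by a computation with the traces of two
$2\times2$ matrices.

The proof is given in Section \ref{proofs}. The sources of the ideas that we
borrow are indicated at the end of Section \ref{outline}.


\section{Proof of Theorem \ref{main}}\label{proofs}

\subsection{Notation and outline of the proof}\label{outline}
By irreducibility, the eigenvalues of $L$ are simple. Let
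$\R^d=\bigoplus_\rho E_\rho$ be the invariant splitting according to their
moduli $\rho$. We use an inner product for which this splitting is orthogonal
and each $\rho^{-1}L|_{E_\rho}$ is an isometry. We write $E^s$ and $E^u$ for
the sums of the $E_\rho$ with $\rho<1$ and with $\rho>1$, and we fix
$\lambda<1$ such that $\|L|_{E^s}\|\le\lambda$ and
$\|L^{-1}|_{E^u}\|\le\lambda$.

{\em Every nonzero $L$-invariant subspace has dense image in $\T^d$.} Indeed,
the closure of the image is an invariant subtorus. Its tangent space is
rational and invariant, and so equals $\R^d$ by irreducibility.

We use the following standard facts about a $C^{1+\alpha}$ diffeomorphism $f$
that is $C^1$ close to $L$; see \cite[Sections 18.2 and 19.1]{KH} and
\cite[Section 3.3]{Pes}.
\begin{itemize}
\item[(a)] There is a homeomorphism $h$ close to the identity satisfying
\eqref{conj}.
\item[(b)] There is a $Df$-invariant splitting
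$T\T^d=\bigoplus_\rho E^f_\rho$, and $E^f_\rho\to E_\rho$ uniformly as
$f\to L$ in the $C^1$ topology.
\item[(c)] The maps $h$, $\,x\mapsto D_{h(x)}f$, and $x\mapsto E^f_\rho(h(x))$
are $\beta$-H\"older, where $\beta>0$ depends only on $L$ and $\alpha$.
The H\"older constants may depend on $f$.
\end{itemize}
Let us recall why $\beta$ does not depend on $f$. The following holds with
constants $\tau<1<\Lambda$ determined by $L$. If $\dist(x,y)$ is less than a
small multiple of $\Lambda^{-n}$, then the $f$-orbits of $h(x)$ and $h(y)$ stay
close between times $-n$ and $n$, and hence $\dist(h(x),h(y))=O(\tau^n)$.
The distributions $\bigoplus_{\rho\ge r}E^f_\rho$ and
$\bigoplus_{\rho\le r}E^f_\rho$ are $O(\tau^n)$ close to the images of the
corresponding constant ones under $Df^n$ and $Df^{-n}$. Hence their values at
two $\epsilon$-close points differ by $O(\tau^n+\Lambda^n\epsilon^\alpha)$.
The best choice of $n$ gives exponents that depend only on $\tau$, $\Lambda$,
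and $\alpha$, and (c) follows by taking intersections and compositions.

\vskip.1cm
The theorem is an immediate consequence of the next two propositions.

\begin{proposition}\label{cocycle}
Under the assumptions of Theorem \ref{main} there is a H\"older continuous map
$C:\T^d\to GL(d,\R)$ such that
\begin{equation}\label{cohom}
 C(Lx)\,D_{h(x)}f=L\,C(x)\quad\text{for all }x\in\T^d.
\end{equation}
\end{proposition}

\begin{proposition}\label{smooth}
Let $L$ be an irreducible Anosov automorphism, $f$ a $C^{1+\alpha}$
diffeomorphism, and $h$ a H\"older homeomorphism homotopic to the identity and
satisfying \eqref{conj}. If \eqref{cohom} holds for a H\"older map
$C:\T^d\to GL(d,\R)$, then $h$ is a $C^{1+\text{H\"older}}$ diffeomorphism and
$D_xh=C(x)^{-1}M$ for a constant matrix $M$.
\end{proposition}

This division of the problem is taken from \cite{KS26}, where Theorems 1.6(i)
and~1.9 contain the two statements; our contribution is in the proofs.
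For Proposition~\ref{cocycle} we construct $C$ on homoclinic points, following
\cite{Pa,Sch,S}, and we use the returns of an orthogonal matrix to the identity
as in \cite{KS26}. There the cocycle is first shown to be isometric by means of
\cite{KS10}, a step which the trace computation avoids. Traces along homoclinic
orbits were used for unitary cocycles in \cite{CL}.
The limit in the proof of Proposition~\ref{smooth} is of the kind familiar from
non-stationary linearization \cite{KL}, and rescaling of a conjugacy appears,
for actions of large groups, in \cite{GHS}. The idea of playing the density of
a slow direction against the faster ones comes from \cite{GG,G,GKS}.


\subsection{Proof of Proposition \ref{cocycle}}
We fix $\kappa>1$ such that $\kappa^2\lambda^\beta<1$ and the intervals
$[\rho/\kappa,\rho\kappa]$ for distinct moduli $\rho$ are disjoint.
We treat one modulus $\rho$ at a time. Let $\pi_x:E^f_\rho(h(x))\to E_\rho$ be
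the orthogonal projection, which is an isomorphism by (b), and let
$$
 R=\rho^{-1}L|_{E_\rho},\qquad
 B_x=\rho^{-1}\,\pi_{Lx}\circ D_{h(x)}f\circ\pi_x^{-1}\in GL(E_\rho).
$$
Then $R$ is orthogonal and $B$ is $\beta$-H\"older. It suffices to find a
H\"older map $C_\rho:\T^d\to GL(E_\rho)$ with
\begin{equation}\label{block}
 C_\rho(Lx)B_x=R\,C_\rho(x),
\end{equation}
since then the direct sum over $\rho$ of the maps $C_\rho(x)\pi_x$ satisfies
\eqref{cohom}.

For $n\ge0$ we put $B^n_x=B_{L^{n-1}x}\cdots B_x$ and
$B^{-n}_x=(B^n_{L^{-n}x})^{-1}$. If $f$ is close enough to $L$, then $B_x$ and
its inverse have norm at most $\kappa$. For $p=L^np$, the space
$E^f_\rho(h(p))$ is therefore the spectral subspace of $D_{h(p)}f^n$ for the
eigenvalues with moduli in $[(\rho/\kappa)^n,(\rho\kappa)^n]$. Any conjugacy
between $D_{h(p)}f^n$ and $L^n$ takes it to $E_\rho$, so
\begin{equation}\label{per}
 B^n_p\ \text{ is conjugate to }\ R^n\quad\text{if }L^np=p.
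\end{equation}
In particular, after composing all $\pi_x$ with one fixed automorphism of
$E_\rho$ we may assume that $B_0=R$. We still have
$\|B^n_x\|=O(\kappa^{|n|})$ uniformly in $x$.

\vskip.2cm
\noindent{\bf Two solutions on the homoclinic points.}
If $y=x+s$ with $s\in E^s$, then for $n\ge 0$
$$
 (B^{n+1}_x)^{-1}B^{n+1}_y-(B^n_x)^{-1}B^n_y
 =(B^{n+1}_x)^{-1}(B_{L^ny}-B_{L^nx})B^n_y
$$
has norm $O((\kappa^2\lambda^\beta)^n|s|^\beta)$. Summing over $n$ we obtain
\begin{equation}\label{hol}
 P^+_{x,y}=\lim_{n\to+\infty}(B^n_x)^{-1}B^n_y=\Id+O(|s|^\beta).
\end{equation}
This map is invertible, with inverse $P^+_{y,x}$. For $y=x+u$ with $u\in E^u$
we define $P^-_{x,y}=\Id+O(|u|^\beta)$ in the same way, letting $n\to-\infty$.

Let $W^s$ and $W^u$ be the images of $E^s$ and $E^u$ in $\T^d$, and let
$\Gamma=W^s\cap W^u$ be the set of points homoclinic to $0$. Both maps
$$
 C^\pm(x)=P^\pm_{0,x}=\lim_{n\to\pm\infty}R^{-n}B^n_x
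$$
are defined on $\Gamma$ and satisfy \eqref{block} there.

\vskip.2cm
\noindent{\bf The two solutions coincide.}
We fix $x\in\Gamma$ and set $Q=C^+(x)\,C^-(x)^{-1}$. Let $j\in\{0,1\}$,
$\,m=2n+j$, and $y=L^{-n}x$. Then, as $n\to\infty$,
$$
 B^m_y=B^{n+j}_x\,(B^{-n}_x)^{-1}=R^{n+j}\,Q\,R^n+o(1).
$$
Both $y$ and $L^my$ are $O(\lambda^n)$ close to $0$, so $L^my=y+e$ for a vector
$e=O(\lambda^n)$. The point $p=y+(\Id-L^m)^{-1}e$ is fixed by $L^m$.
For $0\le k\le m$ we have $\|L^k(\Id-L^m)^{-1}\|\le(1-\lambda)^{-1}$, and hence
$\dist(L^kp,L^ky)=O(\lambda^n)$. Thus
$$
 B^m_p-B^m_y=\sum_{k=0}^{m-1}B^{m-k-1}_{L^{k+1}p}\,(B_{L^kp}-B_{L^ky})\,B^k_y
 =O(n\,\kappa^{2n}\lambda^{\beta n})\to0 .
$$
Since $R$ is orthogonal, we can let $n\to\infty$ along a sequence with
$R^n\to\Id$. By \eqref{per}, $R^jQ$ is then a limit of matrices conjugate to
$R^{2n+j}$.

If $R^2=\Id$, the case $j=0$ gives $Q=\Id$. Otherwise, since
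$\dim E_\rho\le2$, the map $R$ is a rotation of a plane: $R=a\,\Id+bJ$, where
$J$ is the rotation by $\pi/2$ and $b\ne0$. The cases $j=0$ and $j=1$ give
$$
 \det Q=1,\qquad \tr Q=2,\qquad \tr(RQ)=\tr R=2a.
$$
The last two equalities yield $\tr(JQ)=0$, which says that $Q$ is symmetric.
By the first two, both eigenvalues of $Q$ equal $1$. So again $Q=\Id$.
This is the only place where the assumption on the moduli is used.

\vskip.2cm
\noindent{\bf Extension to the torus.}
We set $C_\rho=C^+=C^-$ on $\Gamma$. Given $x\in W^s$ and $y\in W^u$, we write
$y=x+s+u$, where $s\in E^s$ and $u\in E^u$ have length at most $\dist(x,y)$.
The point $z=x+s=y-u$ lies in $\Gamma$. As $W^s$ and $W^u$ are dense, this
shows that $\Gamma$ is dense. Moreover, if $x,y\in\Gamma$, then by \eqref{hol}
and its unstable counterpart
$$
 C_\rho(x)^{-1}C_\rho(y)=C^+(x)^{-1}C^+(z)\;C^-(z)^{-1}C^-(y)
 =P^+_{x,z}P^-_{z,y}=\Id+O(\dist(x,y)^\beta).
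$$
Taking $x=0$ or $y=0$ we see that $C_\rho$ and $C_\rho^{-1}$ are bounded on
$\Gamma$. The same formula then shows that $C_\rho$ is $\beta$-H\"older on
$\Gamma$. Hence it extends to a H\"older map $\T^d\to GL(E_\rho)$, which
satisfies \eqref{block} by continuity. \qed


\subsection{Proof of Proposition \ref{smooth}}
For a real number $r\ge1$ we put $F_r=\bigoplus_{\rho\ge r}E_\rho$, and we set
$E_r=\{0\}$ if $r$ is not the modulus of an eigenvalue. We begin with a lemma
that involves only the automorphism $L$.

\begin{lemma}\label{linear}
Let $r\ge1$ and let $\Phi:\T^d\times F_r\to E_r$ be a continuous map such that
\begin{equation}\label{Phi}
 \Phi(x,v+w)=\Phi(x,v)+\Phi(x+v,w)\quad\text{and}\quad
 \Phi(Lx,Lv)=L\,\Phi(x,v).
\end{equation}
Then $\Phi(x,v)=M_rv$ for a linear map $M_r:F_r\to E_r$ which commutes with $L$
and vanishes on $E_\rho$ for all $\rho>r$.
\end{lemma}

\begin{proof}
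We may assume that $E_r\ne\{0\}$. Let $w\in E_r$ and $s\in E^s$. We cut $L^nw$
into $N=\lceil r^n\rceil$ equal parts $w_n=L^nw/N$, so that $|w_n|\le|w|$.
With $x_k=L^nx+kw_n$, equations \eqref{Phi} give
$$
 L^n\big(\Phi(x+s,w)-\Phi(x,w)\big)
 =\sum_{k=0}^{N-1}\big(\Phi(x_k+L^ns,w_n)-\Phi(x_k,w_n)\big).
$$
Since $L^ns\to0$ and $\Phi$ is uniformly continuous on compact sets, the right
side is $o(r^n)$. The left side has norm $r^n|\Phi(x+s,w)-\Phi(x,w)|$.
Hence $\Phi(x+s,w)=\Phi(x,w)$. As $E^s$ has dense image in $\T^d$, we conclude
that $\Phi(x,w)$ does not depend on $x$ for $w\in E_r$.

Now let $v\in F_r$ and $w\in E_r$. Expanding $\Phi(x,v+w)$ in two ways we get
$$
 \Phi(x+w,v)-\Phi(x,v)=\Phi(x+v,w)-\Phi(x,w)=0.
$$
As $E_r$ also has dense image, $\Phi(x,v)$ does not depend on $x$. By
\eqref{Phi} it is a continuous additive function of $v$, that is, a linear map
$M_r$, and $M_rL=LM_r$. Finally, if $v\in E_\rho$ with $\rho>r$, then
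$|M_rv|=r^n|M_rL^{-n}v|=O((r/\rho)^n)\to0$.
\end{proof}

We lift $h$ and $f$ to $\R^d$ so that \eqref{conj} still holds. Since $h-\Id$
is $\Z^d$-periodic, the increments
$$
 \Delta(x,v)=C(x)\big(h(x+v)-h(x)\big)\quad\text{and}\quad
 \Delta_n(x,v)=\Delta(L^{-n}x,L^{-n}v)
$$
are continuous maps from $\T^d\times\R^d$ to $\R^d$. From now on, all
$O(\cdot)$ estimates are uniform in $n\ge0$, in $x\in\T^d$, and in vectors
$v,w$ from any bounded subset of the subspace under consideration.

Let $\beta$ be a H\"older exponent for both $h$ and $C$, and let
$\theta=\lambda^{\alpha\beta}<1$. Then for $v,w\in E^u$
\begin{align}
 \Delta_{n+1}(x,v)&=L^{-1}\Delta_n(x,v)+O\big(\theta^n|\Delta_n(x,v)|\big),
 \label{rec}\\
 \Delta_n(x,v+w)&=\Delta_n(x,v)+\Delta_n(x+v,w)
 +O\big(\theta^n|\Delta_n(x+v,w)|\big).\label{add}
\end{align}
Indeed, let $\xi=h(x+v)-h(x)$. Then $|\xi|=O(|v|^\beta)$, and $|\xi|$ is
comparable to $|\Delta(x,v)|$. Using \eqref{conj}, Taylor's formula for
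$f^{-1}$, and \eqref{cohom} we obtain
$$
 \Delta_1(x,v)=C(L^{-1}x)\big(f^{-1}(h(x)+\xi)-f^{-1}(h(x))\big)
 =L^{-1}\Delta(x,v)+O(|\xi|^{1+\alpha}).
$$
Also, directly from the definition,
$$
 \Delta(x,v+w)=\Delta(x,v)+C(x)C(x+v)^{-1}\Delta(x+v,w),
$$
where $C(x)C(x+v)^{-1}=\Id+O(|v|^\beta)$. Replacing $x,v,w$ by their images
under $L^{-n}$ gives \eqref{rec} and \eqref{add}, since
$|L^{-n}v|\le\lambda^n|v|$.

The next lemma turns a bound on $\Delta_n$ into an asymptotic formula.

\begin{lemma}\label{step}
Let $1\le r<t<r/\theta$, and suppose that $L$ has no eigenvalues with modulus
in $(r,t)$. If $\Delta_n(x,v)=O(r^{-n})$ for $v\in F_r$, then
\begin{equation}\label{asymp}
 \Delta_n(x,v)=M_rL^{-n}v+O(t^{-n})\quad\text{for }v\in F_r,
\end{equation}
where $M_r:F_r\to E_r$ is a linear map vanishing on $F_t$. In particular,
$\Delta_n(x,v)=O(t^{-n})$ for $v\in F_t$.
\end{lemma}

\begin{proof}
Let $\sigma=\theta/r$, so that $t\sigma<1$. For $v\in F_r$ and any modulus
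$\rho$, stable or unstable, we denote by $\Delta^\rho_n$ the $E_\rho$-component
of $\Delta_n(x,v)$. By \eqref{rec} and the assumption,
\begin{equation}\label{diff}
 L^{n+1}\Delta^\rho_{n+1}-L^n\Delta^\rho_n=O((\rho\sigma)^n).
\end{equation}
If $\rho\ge t$, then summing \eqref{diff} we get
$$
 |\Delta^\rho_n|=O\Big(\sum_{k=0}^n\rho^{k-n}\sigma^k\Big)
 =O\Big(t^{-n}\sum_{k=0}^n(t\sigma)^k\Big)=O(t^{-n}).
$$
If $\rho\le r$, then $\rho\sigma<1$, and by \eqref{diff} the sequence
$L^n\Delta^\rho_n$ converges with error $O((\rho\sigma)^n)$. For $\rho<r$ the
limit is zero, because $L^n\Delta^\rho_n=O((\rho/r)^n)$. For $\rho=r$ we denote
the limit by $\Phi(x,v)$, and we set $\Phi=0$ if $E_r=\{0\}$. Adding the
components and using $\sigma<1/t$ we obtain
$$
 \Delta_n(x,v)=L^{-n}\Phi(x,v)+O(t^{-n}).
$$

The map $\Phi:\T^d\times F_r\to E_r$ is continuous as a locally uniform limit.
We project \eqref{add} to $E_r$ and apply $L^n$. The error term becomes
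$O(\theta^n)$, so in the limit we get the first equation in \eqref{Phi}.
The second one follows from $\Delta_{n+1}(Lx,Lv)=\Delta_n(x,v)$.
Now Lemma \ref{linear} yields \eqref{asymp}.
\end{proof}

To complete the proof, we choose numbers $1=r_0<r_1<\dots<r_l$ such that
$r_{i+1}<r_i/\theta$ and every modulus $\rho>1$ is among $r_1,\dots,r_{l-1}$.
Since $\Delta$ is continuous, $\Delta_n(x,v)=O(1)$ for $v\in F_{r_0}=E^u$.
So Lemma \ref{step} applies successively to all pairs $(r,t)=(r_i,r_{i+1})$:
each conclusion provides the next assumption.

Let $\rho=r_i$ be a modulus and let $t=r_{i+1}$. For a small nonzero vector
$u\in E_\rho$ we take $n$ such that $1\le\rho^n|u|<\rho$, and we apply
\eqref{asymp} at $(L^nx,L^nu)$. As $t>\rho$, we obtain
$$
 C(x)\big(h(x+u)-h(x)\big)=M_\rho u+O(t^{-n})=M_\rho u+o(|u|)
 \quad\text{as }u\to0.
$$
Thus at every point $x$ the derivative of $h$ in the direction of any
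$u\in E_\rho$ exists and equals $C(x)^{-1}M_\rho u$. The same is true for
$\rho<1$, since $L^{-1}$ and $f^{-1}$ satisfy the assumptions of the
proposition with the same $h$ and $C$.

So in a basis adapted to the splitting $\bigoplus_\rho E_\rho$ all partial
derivatives of $h$ exist and are H\"older continuous. Therefore $h$ is
$C^{1+\text{H\"older}}$, and $D_xh=C(x)^{-1}M$ with
$M=\bigoplus_\rho M_\rho|_{E_\rho}$. The matrix $M$ is invertible, as otherwise
the homeomorphism $h$ would be constant along a line. By the inverse function
theorem, $h$ is a $C^{1+\text{H\"older}}$ diffeomorphism. This proves
Proposition \ref{smooth} and Theorem \ref{main}. \qed


\begin{thebibliography}{KS26}

\bibitem[CL]{CL} M. Ceki\'c, T. Lefeuvre.
{\em The holonomy inverse problem.} J. Eur. Math. Soc. 27 (2025).

\bibitem[DG]{DG} J. DeWitt, A. Gogolev.
{\em Dominated splitting from constant periodic data and global rigidity of
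Anosov automorphisms.} arXiv:2309.07323.

\bibitem[G]{G} A. Gogolev.
{\em Smooth conjugacy of Anosov diffeomorphisms on higher dimensional tori.}
J. Mod. Dyn. 2 (2008), 645--700.

\bibitem[GG]{GG} A. Gogolev, M. Guysinsky.
{\em $C^1$-differentiable conjugacy of Anosov diffeomorphisms on three
dimensional torus.} Discrete Contin. Dyn. Syst. 22 (2008), 183--200.

\bibitem[GKS]{GKS} A. Gogolev, B. Kalinin, V. Sadovskaya.
{\em Local rigidity for Anosov automorphisms} (with an appendix by
R. de la Llave). Math. Res. Lett. 18 (2011), 843--858.

\bibitem[GHS]{GHS} A. Gorodnik, T. Hitchman, R. Spatzier.
{\em Regularity of conjugacies of algebraic actions of Zariski dense groups.}
arXiv:0803.4129.

\bibitem[KS10]{KS10} B. Kalinin, V. Sadovskaya.
{\em Linear cocycles over hyperbolic systems and criteria of conformality.}
J. Mod. Dyn. 4 (2010), 419--441.

\bibitem[KS26]{KS26} B. Kalinin, V. Sadovskaya.
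{\em Periodic data rigidity for cocycles and hyperbolic automorphisms.}
arXiv:2604.13401.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt.
{\em Introduction to the modern theory of dynamical systems.}
Cambridge University Press, 1995.

\bibitem[KL]{KL} A. Katok, J. Lewis.
{\em Local rigidity for certain groups of toral automorphisms.}
Israel J. Math. 75 (1991), 203--241.

\bibitem[L]{L} R. de la Llave.
{\em Smooth conjugacy and S-R-B measures for uniformly and non-uniformly
hyperbolic systems.} Comm. Math. Phys. 150 (1992), 289--320.

\bibitem[Pa]{Pa} W. Parry.
{\em The Liv\v{s}ic periodic point theorem for non-abelian cocycles.}
Ergodic Theory Dynam. Systems 19 (1999), 687--701.

\bibitem[Pes]{Pes} Ya. Pesin.
{\em Lectures on partial hyperbolicity and stable ergodicity.}
European Mathematical Society, 2004.

\bibitem[S]{S} V. Sadovskaya.
{\em Cohomology of fiber bunched cocycles over hyperbolic systems.}
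Ergodic Theory Dynam. Systems 35 (2015), 2669--2688.

\bibitem[Sch]{Sch} K. Schmidt.
{\em Remarks on Liv\v{s}ic' theory for nonabelian cocycles.}
Ergodic Theory Dynam. Systems 19 (1999), 703--721.

\bibitem[W]{W} Z. J. Wang.
{\em Global periodic-data rigidity for irreducible toral automorphisms.}
arXiv:2606.29603.

\end{thebibliography}

\end{document}
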